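\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf Stability and Incentives in Matching with Siblings and Initial Enrollments: Mechanisms and Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study incentives in the assignment of families to daycare centers, where siblings have joint preferences and some children already hold a seat. The model contains matching with couples. Stable matchings may fail to exist, but Nguyen and Vohra showed that small adjustments to the capacities restore them. We ask how large the adjustments must be if, in addition, no family may gain more than $\eps$ by misreporting, at any preference profile.

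Exact strategy-proofness is impossible, even for randomized mechanisms that may change every capacity by one thirteenth. Approximate strategy-proofness costs few seats. With $m$ daycares and bounded family size, an expected total adjustment of order $m/\eps$ is necessary and, up to a logarithmic factor, sufficient. The mechanism attaining this bound is exactly truthful for families whose utilities are separated by gaps of at least $\eps$. For preference lists of bounded length, a second mechanism changes each capacity $Q_d$ by only $\widetilde O(\sqrt{Q_d/\eps}+1/\eps)$, with probability one. The number of daycares enters this bound only through logarithms, and a variant never exceeds any capacity. Consequently, when capacities are at least $Q$ and may change by a small constant fraction, the least achievable gain from manipulation is $1/Q$ up to polylogarithmic factors. The results need no substitutability and no distributional assumption.
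\end{abstract}

\section{Introduction}

A centralized daycare market asks families to rank assignments for their children, and allocates seats according to the daycares' priorities. Siblings rank assignments jointly, and children who request a transfer must not lose the seats they hold. Aziz, Cs\'aji, Sun and Yokoo~\cite{ACSY} formulate this problem, examine which parts of stability can be satisfied together, and leave the incentives of families for future work. Those incentives matter for every other property, since a matching that is stable for the reported preferences need not be stable for the true ones.

When each family has one child, deferred acceptance is stable and strategy-proof~\cite{DF81,Roth82}. With couples, a stable matching need not exist~\cite{Roth84}. The most general remedy is due to Nguyen and Vohra~\cite{NV18}: changing each capacity by at most two always produces an instance with a stable matching. Their theorem takes preferences as given, and the adjusted capacities depend on the reports. This leads to our first research question:
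\emph{Can capacity adjustments restore strategy-proofness along with stability?}

The answer turns out to be negative, so some gain from manipulation has to be tolerated. Earlier guarantees of this kind for couples concern random markets in which couples are rare~\cite{KPR13,ABH14}. We want a guarantee for every family at every profile. Our second research question is therefore:
\emph{How many seats must be adjusted in total if no family may gain more than $\eps$?}

A small total is of little comfort to a daycare that has to absorb most of it. Moreover, real markets grow by adding daycares, and the daycares themselves stay small. Hence our third research question:
\emph{Can every daycare be kept close to its capacity, however many daycares there are?}

We make three contributions, which Table~\ref{tab:results} collects.

First, we prove a lower bound (Theorem~\ref{thm:lower}). In a market with four daycares of capacity about $Q$, any stable mechanism that changes capacities by at most one thirteenth lets some family gain $\Omega(1/Q)$. The market has two-child families, lists of length two, and no initial enrollments. The bound thus applies to matching with couples as well.

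Second, we determine the total adjustment up to a logarithmic factor (Theorem~\ref{thm:total}). The \emph{Weighted Cutoff (WC) Algorithm} draws admission cutoffs at random, favoring those that require little adjustment. In expectation it changes $O(\log|C|/\eps)$ seats per daycare on average, where $C$ is the set of children. The bound depends neither on the capacities nor on the length of the lists. A misreport can move the cutoffs only in proportion to the probability that it harms the misreporting family. Truth-telling is therefore a dominant strategy whenever utility gaps are at least $\eps$.

Third, and this is our main result, we control all daycares simultaneously (Theorem~\ref{thm:main}). The \emph{Tested Cutoff (TC) Algorithm} clears an estimated market by a fixed-point argument. It consults the real reports only through noisy tests of the resulting cutoffs, and corrects the estimate whenever a test raises an alarm. With bounded families and lists, capacities that are polylogarithmic in the size of the market suffice to make both the gain from manipulation and the relative adjustments vanish. The dependence of the gain on the capacities matches the lower bound up to polylogarithmic factors.

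\begin{table}[tb]
\centering
\caption{Bounds for $\eps$-strategy-proof stable mechanisms with $m$ daycares and smallest capacity $Q$. Family size is constant. List length is constant in the last two rows, and $\delta\le 1/13$ is a positive constant. The lower bounds are for worst-case markets (Corollary~\ref{cor:lower}).}
\label{tab:results}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
\textbf{Quantity} & \textbf{Upper bound} & \textbf{Lower bound}\\
\midrule
Expected total adjustment & $O(m\log|C|/\eps)$ (Theorem~\ref{thm:total}) & $\Omega(m/\eps)$\\
Adjustment at daycare $d$ & $\widetilde O(\sqrt{Q_d/\eps}+1/\eps)$ (Theorem~\ref{thm:main}) & $\Omega(1/\eps)$\\
Least $\eps$ with capacities in $(1\pm\delta)Q_d$ & $\widetilde O(1/Q)$ (Corollary~\ref{cor:relative}) & $\Omega(1/Q)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Literature}

\paragraph{Capacity modification.}
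The approach of~\cite{NV18} has been extended to hypergraph matching and common quotas~\cite{Csaji25}. Under restrictions on the couples' preferences it can be carried out in polynomial time~\cite{CMMT24}. In general, finding a near-feasible stable matching with couples is PPAD-hard for every fixed additive allowance~\cite{Csaji26}. Glitzner~\cite{Gli26} considers incentive questions raised by capacity changes in roommates-type models. Our subject is the incentive to misreport joint preferences, and we do not claim that our mechanisms run in polynomial time.

\paragraph{Incentives with couples.}
Manipulations of exactly stable procedures for couples are studied in~\cite{KKM07,PDB16}. Positive results for large markets assume random preferences and a vanishing share of couples~\cite{KPR13,ABH14}. Strategy-proofness in the large~\cite{AB19} fixes a finite set of types and evaluates reports against independent draws for the other agents. Our guarantees hold at every profile, all families may have siblings, and the number of daycares may grow with the number of families.

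\paragraph{Incentives from privacy.}
The closest earlier work is by Kannan, Morgenstern, Roth and Wu~\cite{KMRW15}. They observe that differentially private cutoffs give approximate truthfulness, which is our Lemma~\ref{lem:tv}. For single students they implement school-proposing deferred acceptance privately. With relative slack $\delta$, they need capacities of order $\sqrt m/(\eps\delta)$, or $\sqrt\ell/(\eps\delta)$ for lists of length $\ell$, up to logarithms. Their argument follows a monotone adjustment process, as does the private auction for gross substitutes in~\cite{HHRRW14}. No such process is available with siblings. Private equilibrium selection has also been studied in aggregative games~\cite{CKRW15}.

\paragraph{Sources of the techniques.}
Describing matchings by cutoffs is standard~\cite{AL16,KK24}, and so is clearing a smoothed market by a fixed-point theorem~\cite{Bud11}. The WC Algorithm is an instance of the exponential mechanism of McSherry and Talwar~\cite{MT07}. Nissim, Smorodinsky and Tennenholtz~\cite{NST12} make such mechanisms exactly truthful by mixing in a punishment, which is unnecessary here. Truthfulness on a domain of well-separated utilities is in the spirit of~\cite{MS21}.

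The TC Algorithm builds on private multiplicative weights~\cite{HR10} and on the idea of charging an individual only for the alarms in which she takes part~\cite{KMS21,CL23}. Ghazi et al.~\cite{PREM25} combine these ideas, in logarithmically many phases, to answer a fixed family of queries with small relative error. Their additive error grows with the logarithm of the number of queries. For the family of all cutoff vectors, that logarithm is typically of order at least $m$. We avoid this loss by testing only the cutoffs that clear the current estimate.

\section{Model}

We use the model of~\cite{ACSY}. The set $C$ of children is partitioned into $n$ families, each with at most $k$ children. There is a set $D$ of $m$ daycares and a set $\mathcal X\subseteq C\times D$ of contracts. Daycare $d$ has a capacity $Q_d$ and a strict priority order over its contracts. A \emph{matching} is a set $Y\subseteq\mathcal X$ with at most one contract per child. We write $Y_d$ and $Y_f$ for its contracts that involve daycare $d$ and family $f$. An \emph{assignment} for $f$ is a matching that involves only children of $f$.

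The \emph{initial enrollment} $\omega$ is a matching with $|\omega_d|\le Q_d$ for every $d$. Each daycare ranks its contracts in $\omega$ above its other contracts. Matching with couples is the case $k=2$, $\omega=\emptyset$.

All of these data are public. The private information of family $f$ is its \emph{list}: the assignments it prefers to $\omega_f$, in strictly decreasing order. These assignments and $\omega_f$ are \emph{acceptable} to $f$. A \emph{type} is a pair consisting of a family and a list for it. A \emph{profile} $R$ is a set of $n$ types, one for each family. Two profiles are \emph{neighbors} if they differ in the list of one family.

\section{Properties}

\subsection{Stability under Adjusted Capacities}

For a vector $Q'$ of nonnegative integers and $X\subseteq\mathcal X$, let $\Ch^{Q'}(X)$ contain, for each $d$, the $\min\{Q'_d,|X_d|\}$ contracts of highest priority in $X_d$. A matching is \emph{individually rational} if it gives every family an acceptable assignment.

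\begin{definition}[Weak Stability]
An individually rational matching $Y$ with $|Y_d|\le Q'_d$ for all $d$ is \emph{weakly stable under $Q'$} if no family $f$ prefers to $Y_f$ an assignment $W$ with $W\subseteq\Ch^{Q'}(Y\cup W)$. If such a $W$ exists, we say that $f$ \emph{blocks} $Y$.
\end{definition}

\begin{definition}[Stable Mechanism]
A \emph{stable mechanism} maps each profile $R$ to a random pair $(Q',Y)$ such that $Y$ is always weakly stable under $Q'$ with respect to $R$. Its \emph{adjustment} at $d$ is $|Q'_d-Q_d|$.
\end{definition}

Weak stability is the name used in~\cite{ACSY} for the classical no-blocking condition. That paper also defines a stronger notion, in which $Y\cup W$ is replaced by $(Y\setminus Y_f)\cup W$, so that a child may pass a seat to a sibling. The two notions agree unless some family has two acceptable assignments that place different nonempty sets of children at the same daycare. In general the stronger notion is out of reach of small adjustments, even if incentives are ignored.

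\begin{proposition}
For every $M\ge1$, there is a market with capacities $M$ and $2M$ in which no matching satisfies the stronger notion unless some capacity changes by at least $M$.
\end{proposition}

\begin{proof}
Let $Q_d=M$, $Q_{d'}=2M$ and $\omega=\emptyset$. Each of $M$ families has children $(c,c')$ and lists $\{(c,d),(c',d')\}$ followed by $\{(c',d)\}$. Another $M$ families have one child and list only $d$. Daycare $d$ ranks the children $c'$ first, the only children second, and the children $c$ last.

Suppose that both adjustments are below $M$, so that $1\le Q'_d<2M$ and $Q'_{d'}>M$. A two-child family holding its second choice can reach its first by passing its seat at $d$ to $c$. So no child $c'$ is at $d$, and an unmatched two-child family would block with its second choice. Hence all $M$ children $c$ are at $d$. Then some only child is unmatched, and its family blocks.
\end{proof}

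For outcomes that respect the original capacities, we also use \emph{fairness by replacement} from~\cite{ACSY}. It forbids a family $f$ from having a preferred assignment $W\subseteq\Ch^{Q}((Y\setminus Y_f)\cup W)$ in which each new contract displaces a distinct contract of another family at the same daycare.

\subsection{Incentives}

A \emph{utility function} for a list $(W^1,\dots,W^r)$ of family $f$ satisfies
\[
1\ge u(W^1)>\dots>u(W^r)>u(\omega_f)=0>u(W)\quad\text{for every unacceptable }W.
\]
It is \emph{$\gamma$-separated} if each of the strict inequalities holds with a gap of at least $\gamma$.

\begin{definition}[Approximate Strategy-proofness]
A mechanism is \emph{$\eps$-strategy-proof} if, at every profile, no family can raise its expected utility by more than $\eps$ by changing its list, for any utility function for its true list. It is \emph{truthful for $\gamma$-separated utilities} if no family with a $\gamma$-separated utility function can raise its expected utility at all.
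\end{definition}

\subsection{Cutoffs}

Let $N_d$ be the number of contracts of $d$ outside $\omega$. A \emph{cutoff vector} $p$ has integer entries $0\le p_d\le N_d$. A contract of $d$ is \emph{admissible} if it lies in $\omega$ or is among the $p_d$ best contracts of $d$ outside $\omega$. Thus a larger $p_d$ admits more children. An assignment is \emph{available} if all of its contracts are admissible, and $\omega_f$ is always available. Let $Y(R,p)$ give each family its best available assignment. For $Y=Y(R,p)$, define
\[
Q'_d(R,p)=
\begin{cases}
|Y_d| & \text{if } p_d<N_d,\\
\max\{Q_d,|Y_d|\} & \text{if } p_d=N_d.
\end{cases}
\]
Both of our mechanisms choose a random $p$ and return $Q'(R,p)$ and $Y(R,p)$. We call these \emph{cutoff mechanisms}. We will often use that
\begin{equation}\label{eq:closed}
p_d=0\quad\Longrightarrow\quad |Y_d|\le|\omega_d|\le Q_d .
\end{equation}

\begin{lemma}\label{lem:stable}
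The matching $Y=Y(R,p)$ is weakly stable under $Q'(R,p)$. If $|Y_d|\le Q_d$ for all $d$, then $Y$ is also fair by replacement.
\end{lemma}

\begin{proof}
By construction, $Y$ is individually rational and respects $Q'(R,p)$. Suppose that $f$ prefers $W$ to $Y_f$. Then $W$ is unavailable, so it contains an inadmissible contract $(c,d)$, and $p_d<N_d$. All $Q'_d$ contracts in $Y_d$ are admissible and therefore outrank $(c,d)$. So $(c,d)$ is rejected under $Q'$. For the same reason, $(c,d)$ cannot displace a contract of $Y_d$ under any capacity.
\end{proof}

We write $\TV$ for total variation distance. The next observation is due to~\cite{KMRW15}.

\begin{lemma}\label{lem:tv}
A cutoff mechanism is $\eps$-strategy-proof if its distributions of $p$ at any two neighboring profiles are within total variation distance $\eps$.
\end{lemma}

\begin{proof}
Let $U(p)\in[0,1]$ be the true utility of the family's best available assignment at $p$. The truthful report yields $U(p)$. Any other report yields an available assignment, and hence at most $U(p)$. The two expectations of $U$ differ by at most $\eps$.
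\end{proof}

To clear the market we need \emph{fractional cutoffs} $p\in\prod_d[0,N_d]$. The \emph{random rounding} $\hat p$ of $p$ rounds each $p_d$ independently to $\lfloor p_d\rfloor$ or $\lceil p_d\rceil$, with mean $p_d$. The rounding at $d$ decides the admissibility of at most one contract, which we call \emph{marginal}. For a type $\theta$, let
\[
x_{\theta d}(p)=\tfrac1k\,\E\bigl[\text{number of children that $\theta$ places at $d$ under }\hat p\bigr]\in[0,1].
\]
This function is continuous in $p$. Given nonnegative weights $w$ on a finite set of types, the \emph{load} of $d$ is $L_d(w,p)=\sum_\theta w_\theta x_{\theta d}(p)$. Loads are thus measured in units of $k$ seats.

\begin{lemma}\label{lem:clear}
For all weights $w$ and all targets $t\in\mathbb R^D$, there are fractional cutoffs $p$ such that, for every $d$,
\[
p_d>0\ \Longrightarrow\ L_d(w,p)\le t_d,
\qquad
p_d<N_d\ \Longrightarrow\ L_d(w,p)\ge t_d .
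\]
\end{lemma}

\begin{proof}
Replace each $p_d$ by the point of $[0,N_d]$ nearest to $p_d+t_d-L_d(w,p)$. This is a continuous map of a box to itself, so it has a fixed point by Brouwer's theorem. A fixed point satisfies both implications.
\end{proof}

We say that such a vector $p$ \emph{clears} $w$ for the targets $t$.

\section{Limits of Strategy-proofness}

Fix an integer $s\ge1$ and let $M=6s+2$. The market $I_s$ has no initial enrollment. It has four daycares: $a_1,a_2$ of capacity $2M-s-1=11s+3$, and $g_1,g_2$ of capacity $2M+s=13s+4$. For $i\in\{1,2\}$, write $i'=3-i$. There is a group $G_i$ of $M$ families, numbered $1,\dots,M$, and a group $Z_i$ of $2M$ families. Each family has two children. Writing an assignment as the pair of their daycares, the lists are
\[
G_i:\ (a_i,\emptyset)\succ(g_i,g_i),
\qquad\qquad
Z_i:\ (g_i,a_{i'})\succ(a_i,\emptyset).
\]
Only the contracts appearing in these lists exist. The priorities, on the children of each group, are
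\[
a_i:\ Z_{i'}\succ Z_i\succ G_i,
\qquad\qquad
g_i:\ G_i\succ Z_i .
\]
Daycare $a_i$ ranks the families of $G_i$ in the order $1,\dots,M$. All other ties are broken arbitrarily.

Let $R^0$ be this profile. Let $R^{i,j}$ be the profile in which families $1,\dots,j$ of $G_i$ list only their first choice, so that $R^{i,0}=R^0$. The construction ensures that $G_1$ and $G_2$ cannot both be served at $R^0$, while either group can force the outcome it wants by shortening its lists. Call an outcome \emph{close} if every adjustment is at most $s$. In a close outcome,
\begin{equation}\label{eq:close}
2M-2s-1\le Q'_{a_i}\le 2M-1,
\qquad
2M\le Q'_{g_i}\le 2M+2s .
\end{equation}

\begin{lemma}\label{lem:conflict}
In a close weakly stable outcome at $R^0$, at least one of $G_1,G_2$ has no family at its first choice.
\end{lemma}

\begin{proof}
If $a_i$ holds a child from $G_i$, then every family in $Z_i$ is matched, since otherwise it would block with $(a_i,\emptyset)$. Every matched family in $Z_1\cup Z_2$ occupies one seat at $a_1$ or $a_2$. If the lemma failed, these daycares would hold at least $4M$ children, contrary to~\eqref{eq:close}.
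\end{proof}

\begin{lemma}\label{lem:force}
In a close weakly stable outcome at $R^{i,M}$, every family in $G_i$ receives its first choice.
\end{lemma}

\begin{proof}
By symmetry let $i=1$. Only $Z_1$ now applies to $g_1$, which has room for all its applicants. Also, $Z_1$ has top priority at $a_2$, and $Q'_{a_2}<2M$. If fewer than $Q'_{a_2}$ families of $Z_1$ held their first choice, another family of $Z_1$ would block with it. So $a_2$ is filled by $Z_1$. By~\eqref{eq:close}, at most $2s+1$ families of $Z_1$ are left to use $a_1$.

No family of $G_2$ is at $a_2$. All of them are therefore at $g_2$, where they have top priority and $Q'_{g_2}\ge2M$. This leaves at most $2s$ seats at $g_2$, so at most $2s$ families of $Z_2$ use $a_1$.

Hence $a_1$ holds at most $4s+1$ children from outside $G_1$. Since $Q'_{a_1}\ge 2M-2s-1=M+4s+1$, any family of $G_1$ that is not at $a_1$ would block.
\end{proof}

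\begin{theorem}\label{thm:lower}
Let $\eps\le1/2$. Consider a stable mechanism for $I_s$ that is $\eps$-strategy-proof, or is truthful for $\eps$-separated utilities with $\eps>0$. Let $\beta_0,\beta_1,\beta_2$ be the probabilities that its outcome is not close at $R^0$, $R^{1,M}$, $R^{2,M}$, respectively. Then
\[
\beta_0+\beta_1+\beta_2\ge1-2M\eps .
\]
\end{theorem}

\begin{proof}
Let $\pi_{i,j}(R)$ be the probability that family $j$ of $G_i$ receives its first choice at $R$. Suppose that the true profile is $R^{i,j-1}$, and give this family utilities $1$ and $\gamma$ for its two listed assignments. Truth-telling yields at most $\pi_{i,j}(R^{i,j-1})+\gamma$, whereas dropping the second choice yields $\pi_{i,j}(R^{i,j})$. Let $\gamma\to0$ under the first hypothesis, and take $\gamma=\eps$ under the second. In both cases,
\[
\pi_{i,j}(R^{i,j})\le\pi_{i,j}(R^{i,j-1})+\eps .
\]
Whatever the adjusted capacities, if family $j\ge2$ is at $a_i$ and family $j-1$ is not, then family $j-1$ blocks. Hence
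\[
\pi_{i,j}(R^{i,j-1})\le\pi_{i,j-1}(R^{i,j-1}).
\]
Applying these two inequalities alternately, and using Lemma~\ref{lem:force}, we obtain
\[
1-\beta_i\le\pi_{i,M}(R^{i,M})\le\pi_{i,1}(R^0)+M\eps .
\]
Lemma~\ref{lem:conflict} gives $\pi_{1,1}(R^0)+\pi_{2,1}(R^0)\le1+\beta_0$. Summing over $i$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor:lower}
The following hold for two-child families, lists of length at most two, and no initial enrollment.
\begin{enumerate}
\item[(i)] If a stable mechanism for $I_s$ always satisfies $|Q'_d-Q_d|\le Q_d/13$, then it is not $\eps$-strategy-proof for any $\eps<1/(12s+4)$. In particular, it is not strategy-proof.
\item[(ii)] Let $0<\eps\le1/32$, and let $m$ be a multiple of four. There is a market with $m$ daycares in which every stable mechanism that is $\eps$-strategy-proof, or truthful for $\eps$-separated utilities, has expected total adjustment at least $m/(768\eps)$ at some profile. At that profile, some adjustment exceeds $1/(32\eps)$ with probability at least $1/6$.
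\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the adjustments are integers smaller than $s+1$. So every outcome is close, and Theorem~\ref{thm:lower} gives $2M\eps\ge1$.

For (ii), let $s=\lfloor(1/\eps-8)/24\rfloor\ge1$. Then $2M\eps\le1/2$ and $s+1>1/(32\eps)$. Take $m/4$ disjoint copies of $I_s$. In each copy, choose one of the three profiles of Theorem~\ref{thm:lower} uniformly and independently. Once the reports in the other copies are fixed, the mechanism restricts to a stable mechanism for the remaining copy, with the same incentive property. So each copy fails to be close with probability at least $1/6$. At some fixed profile, the expected number of such copies is therefore at least $m/24$. Each of them contains an adjustment of at least $s+1$, and both claims follow.
\end{proof}

\section{Bounding the Total Adjustment}

Let $\Adj_R(p)=\sum_d|Q'_d(R,p)-Q_d|$. We first show that some cutoff vector has a small total adjustment.

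\begin{lemma}\label{lem:exists}
For every profile $R$, there is a cutoff vector $p$ with $\Adj_R(p)\le2km$.
\end{lemma}

\begin{proof}
Give weight one to the types in $R$, and let $p^*$ clear these weights for the targets $Q_d/k$. Let $\bar y_d$ be the expected number of children at $d$ under the random rounding of $p^*$. By Lemma~\ref{lem:clear} and~\eqref{eq:closed}, we have $\bar y_d\le Q_d$, with equality if $p^*_d<N_d$.

Let $p=\lfloor p^*\rfloor$ and $Y=Y(R,p)$. Then $|Q'_d(R,p)-Q_d|\le\bigl||Y_d|-\bar y_d\bigr|$ for every $d$. A family's assignment under $p$ can differ from its assignment under the random rounding only if it owns a marginal contract. There are at most $m$ such families, and each contributes at most $2k$ to $\sum_d\bigl||Y_d|-\bar y_d\bigr|$.
\end{proof}

\begin{algorithm}[tb]
\KwIn{A profile $R$ and $\eps\in(0,1]$}
\KwOut{Adjusted capacities and a matching}
Draw a cutoff vector $p$ with probability proportional to $(1+\eps)^{-\Adj_R(p)/(2k)}$\;
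\Return{$Q'(R,p)$ and $Y(R,p)$}\;
\caption{Weighted Cutoff (WC) Algorithm}
\label{alg:WC}
\end{algorithm}

\begin{theorem}\label{thm:total}
For every $\eps\in(0,1]$, Algorithm~\ref{alg:WC} is a stable mechanism that is $\eps$-strategy-proof and truthful for $\eps$-separated utilities. At every profile, its expected total adjustment is at most
\[
2km+\frac{3km\ln(|C|+1)}{\eps}.
\]
\end{theorem}

\begin{proof}
Stability follows from Lemma~\ref{lem:stable}.

\paragraph{Adjustment.}
Let $\lambda=\ln(1+\eps)/(2k)\ge\eps/(3k)$ and $Z=\sum_p e^{-\lambda\Adj_R(p)}$. The entropy of the chosen vector equals $\lambda\,\E[\Adj_R(p)]+\ln Z$. It is at most $m\ln(|C|+1)$, because there are at most $(|C|+1)^m$ cutoff vectors. Lemma~\ref{lem:exists} gives $\ln Z\ge-2km\lambda$, and the bound follows.

\paragraph{Incentives.}
Let $R$ be the true profile, and let $R'$ arise from a misreport by family $f$. Let $\mu$ and $\mu'$ be the corresponding distributions of $p$. Let $S$ be the set of cutoff vectors at which the two reports give $f$ different assignments, and put
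\[
h(p)=e^{-\lambda(\Adj_R(p)-\Adj_{R'}(p))}.
\]
Outside $S$ the two matchings coincide, so $h=1$. On $S$ the two total adjustments differ by at most $2k$, so $|h-1|\le\eps$.

Write $\E'$ for expectation under $\mu'$. Since $\mu(p)=\mu'(p)h(p)/\E'h$, both $\mu(p)$ and $\mu'(p)$ are at least $\mu'(p)\min\{h(p),1\}/\E'\max\{h,1\}$. Therefore
\[
\TV(\mu,\mu')\le1-\frac{\E'\min\{h,1\}}{\E'\max\{h,1\}}
=\frac{\E'|h-1|}{\E'\max\{h,1\}}\le\eps\,\mu'(S).
\]
By Lemma~\ref{lem:tv}, the mechanism is $\eps$-strategy-proof.

Now suppose that the utility function of $f$ is $\eps$-separated, and define $U(p)$ as in Lemma~\ref{lem:tv}. On $S$, the misreport gives $f$ an available assignment other than its best one, which is worth at most $U(p)-\eps$. The expected utility of the misreport is thus at most
\[
\E'U-\eps\,\mu'(S)\le\E_\mu U+\TV(\mu,\mu')-\eps\,\mu'(S)\le\E_\mu U .\qedhere
\]
\end{proof}

For bounded $k$, Corollary~\ref{cor:lower}(ii) shows that Theorem~\ref{thm:total} is optimal up to the factor $\ln(|C|+1)$, under either incentive requirement.

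\section{Bounding the Adjustment at Every Daycare}

Theorem~\ref{thm:total} does not prevent the adjustment from falling mostly on one daycare. We now bound it at all daycares at once. Throughout this section, lists have length at most $\ell\ge1$ and $\eps\in(0,1]$. Define
\[
H=\ln n+k\ell\ln(m+1),\qquad
J=\lfloor\log_2n\rfloor+1,\qquad
K=\lceil4nH\rceil+1,
\]
\[
\Lambda=\ln\frac{16mJK}{\eps},\qquad
\kappa^2=\frac{13\Lambda\sqrt{JH}}{\eps},\qquad
\Delta_d=4J\kappa\sqrt{kQ_d+k^2\kappa^2}.
\]
With $\widetilde O$ hiding factors polylogarithmic in $n,m,k,\ell$ and $1/\eps$, we have
\[
\Delta_d=\widetilde O\Bigl(k^{3/4}\ell^{1/4}\sqrt{Q_d/\eps}+k^{3/2}\ell^{1/2}/\eps\Bigr).
\]

\begin{theorem}\label{thm:main}
Every market has $\eps$-strategy-proof stable mechanisms with the following guarantees, which hold at every profile with probability one.
\begin{enumerate}
\item[(i)] One mechanism satisfies $|Q'_d-Q_d|\le\Delta_d$ for every daycare $d$.
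\item[(ii)] Another satisfies $Q_d-2\Delta_d\le Q'_d\le Q_d$ for every daycare $d$. Its matching respects the original capacities, is individually rational, and is fair by replacement.
\end{enumerate}
\end{theorem}

\subsection{Tested Cutoff (TC) Algorithm}

Let $\Theta$ be the set of all types. A family has at most $(m+1)^k$ assignments, and its list can be padded with $\omega_f$ to length $\ell$. Hence $|\Theta|\le e^H$. For each daycare, put
\[
v_d=\frac{Q_d}{k}+\kappa^2,\qquad
\tau_d=\kappa\sqrt{v_d},\qquad
\eta_d=\frac{\tau_d}{4v_d},\qquad
\lambda_d=\frac{\Lambda}{\tau_d}.
\]
Since $H\ge\ln2$, we have $\kappa^2\ge10\Lambda>8$. The definitions then give
\begin{equation}\label{eq:par}
\tau_d\le v_d,\quad
\eta_d\le\frac14,\quad
\eta_d\tau_d=\frac{\kappa^2}{4},\quad
\lambda_d\le\frac1{10},\quad
\lambda_d^2=\frac{16\Lambda^2}{\kappa^4}\,\eta_d^2,\quad
\Delta_d=4kJ\tau_d .
\end{equation}

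The algorithm aims at real-valued target enrollments $Q^*_d\le Q_d$, which do not depend on the reports. Let $t_d=Q^*_d/k$. Call a cutoff vector $p$ \emph{accurate for $R$} if $Y=Y(R,p)$ satisfies, for every $d$,
\[
p_d>0\ \Longrightarrow\ |Y_d|\le Q^*_d+\Delta_d,
\qquad
p_d<N_d\ \Longrightarrow\ |Y_d|\ge Q^*_d-\Delta_d .
\]

Algorithm~\ref{alg:TC} keeps a weight, a level and a charge for every type in $\Theta$, whether or not it was reported. The weights form an estimate of the profile. In each round the algorithm clears this estimate and tests whether the estimated loads resemble the real ones. An alarm corrects the weights and charges the types that contributed to the tested load.

A family's influence on the outcome will be bounded by the charges of its types, so charges must be capped. Simply discarding a type at the cap would be unsafe, because the discarded families might all attend one daycare. Instead, such a type moves up to the next level, which is estimated and tested separately. We will see that at most half of the real families on a level ever move up.

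Let $\varphi(z)=1/(1+e^{-z})$. Whenever several vectors qualify in the algorithm, a fixed rule selects one. In the clearing step, this rule depends only on the weights.

\begin{algorithm}[tb]
\KwIn{A profile $R$, $\eps\in(0,1]$, and targets $Q^*_d\le Q_d$}
\KwOut{Adjusted capacities and a matching}
Give every $\theta\in\Theta$ level $0$, weight $w_\theta=e^{-H}$ and charge $0$\;
\For{at most $K$ rounds}{
  Let $p$ clear the weights of the types on levels $0,\dots,J-1$ for the targets $t$\;
  \ForEach{$(d,j,\sigma)\in D\times\{0,\dots,J-1\}\times\{+1,-1\}$, in a fixed order}{
    $a\gets\sum_{\theta\in R\text{ on level }j}x_{\theta d}(p)$, \quad
    $b\gets\sum_{\theta\in\Theta\text{ on level }j}w_\theta x_{\theta d}(p)$\;
    Raise an alarm with probability $\varphi\bigl(\lambda_d(\sigma(a-b)-2\tau_d)\bigr)$\;
    \If{an alarm is raised}{
      \ForEach{$\theta\in\Theta$ on level $j$}{
        Multiply $w_\theta$ by $1+\sigma\eta_dx_{\theta d}(p)$, and add $\eta_d^2x_{\theta d}(p)$ to its charge\;
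        \If{its charge is at least $2H$}{
          Move $\theta$ to level $j+1$, with weight $e^{-H}$ and charge $0$\;
        }
      }
      Skip the remaining tests of this round\;
    }
  }
  \lIf{this round had no alarm}{leave the loop}
}
Let $\hat p$ be the random rounding of the last vector $p$\;
Let $p^{\rm out}$ be $\hat p$ if $\hat p$ is accurate for $R$, and otherwise some vector that is accurate for $R$\;
\Return{$Q'(R,p^{\rm out})$ and $Y(R,p^{\rm out})$}\;
\caption{Tested Cutoff (TC) Algorithm}
\label{alg:TC}
\end{algorithm}

\subsection{Accuracy}

The first lemma handles the final rounding. It also shows that the fallback in the last step is always possible.

\begin{lemma}\label{lem:round}
Let $p$ be fractional cutoffs, and let $\bar x_d=\sum_{\theta\in R}x_{\theta d}(p)$. Suppose that, for every $d$,
\[
p_d>0\ \Longrightarrow\ \bar x_d\le t_d+3J\tau_d,
\qquad
p_d<N_d\ \Longrightarrow\ \bar x_d\ge t_d-3J\tau_d .
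\]
Then the random rounding of $p$ is accurate for $R$ with probability at least $1-2me^{-\Lambda}$. Moreover, every profile has an accurate cutoff vector.
\end{lemma}

\begin{proof}
Let $Y=Y(R,\hat p)$. The assignment of a family depends only on the roundings at those daycares whose marginal contract belongs to it. These sets of daycares are disjoint for different families. So $|Y_d|/k$ is a sum of independent variables in $[0,1]$, with mean $\bar x_d$ and variance at most $\bar x_d$.

By the hypothesis if $p_d>0$, and by~\eqref{eq:closed} if $p_d=0$, we have $\bar x_d\le Q_d/k+3J\tau_d\le4Jv_d$. Bernstein's inequality gives
\[
\Pr\Bigl[\,\bigl||Y_d|/k-\bar x_d\bigr|\ge J\tau_d\Bigr]
\le2\exp\Bigl(-\frac{J^2\tau_d^2}{2\bar x_d+2J\tau_d/3}\Bigr)
\le2e^{-J\kappa^2/9}\le2e^{-\Lambda}.
\]
Note that $\hat p_d>0$ implies $p_d>0$, and that $\hat p_d<N_d$ implies $p_d<N_d$. Since $\Delta_d=4kJ\tau_d$, the vector $\hat p$ is accurate whenever none of these $m$ deviations occurs.

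For the last claim, let $p$ clear the weights that equal one on $R$ and zero elsewhere. This vector satisfies the hypothesis, and $2me^{-\Lambda}<1$.
\end{proof}

Call a test \emph{wrong} if it raises an alarm although $\sigma(a-b)<\tau_d$, or raises none although $\sigma(a-b)>3\tau_d$. Given the past, a test is wrong with probability at most $\varphi(-\Lambda)\le e^{-\Lambda}$.

\begin{lemma}\label{lem:progress}
In a run with no wrong test, no type in $R$ reaches level $J$, and some round has no alarm.
\end{lemma}

\begin{proof}
Fix such a run. Let $\Theta_j$ be the set of types that reach level $j$ during the run, and let $n_j=|\Theta_j\cap R|$. For $j<J$ and $\theta\in\Theta_j$, define $w^j_\theta$ as follows. It equals $e^{-H}$ until $\theta$ arrives on level $j$, and equals $w_\theta$ while $\theta$ is on that level. After $\theta$ leaves, it keeps the value that $w_\theta$ had just before being reset. Consider the potential
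\[
\Phi_j=\sum_{\theta\in\Theta_j}w^j_\theta-\sum_{\theta\in\Theta_j\cap R}\ln w^j_\theta .
\]
Initially $\Phi_j\le1+n_jH$. Since $w-\ln w\ge1$ for all $w>0$, we always have $\Phi_j\ge n_j$. So $\Phi_j$ can fall by at most $1+n_jH$ in total, and by at most $n_jH$ if $n_j\ge1$. It changes only at alarms on level $j$.

\paragraph{The effect of one alarm.}
Consider an alarm at $(d,j,\sigma)$. The test is not wrong, so $g:=\sigma(a-b)\ge\tau_d$. If $p_d>0$, then clearing gives $b\le t_d\le Q_d/k$. If $p_d=0$, then~\eqref{eq:closed} gives $a\le Q_d/k$. In both cases $\min\{a,b\}\le v_d$. Using $g\ge\tau_d$ and $v_d\ge\tau_d$, we get
\begin{equation}\label{eq:a}
a\le v_d+g\le\frac{2gv_d}{\tau_d}=\frac{g}{2\eta_d}.
\end{equation}
Recall that $-\ln(1+y)\le-y+y^2$ for $|y|\le1/2$, and that $x_{\theta d}(p)\in[0,1]$. The change in $\Phi_j$ is therefore
\[
\sigma\eta_db-\sum_{\theta\in R\text{ on level }j}\ln\bigl(1+\sigma\eta_dx_{\theta d}(p)\bigr)
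\le-\eta_dg+\eta_d^2a\le-\frac{\eta_dg}{2}.
\]
By~\eqref{eq:a}, the decrease is at least $\eta_d^2a$, which is exactly the total charge that this alarm adds to the types in $R$. By~\eqref{eq:par}, the decrease is also at least $\eta_d\tau_d/2=\kappa^2/8\ge1$.

\paragraph{Counting.}
The types in $R$ receive a total charge of at most $n_jH$ on level $j$. Each type that moves up has received at least $2H$. Hence $n_{j+1}\le n_j/2$, and $n_J\le n/2^J<1$. The total number of alarms is at most
\[
\sum_{j<J}(1+n_jH)\le J+2nH\le4nH<K,
\]
where we used $J\le n\le2nH$. So one of the $K$ rounds has no alarm.
\end{proof}

\begin{lemma}\label{lem:fallback}
At every profile, $\Pr[p^{\rm out}\ne\hat p]\le\eps/4$.
\end{lemma}

\begin{proof}
There are at most $2mJK$ tests, so some test is wrong with probability at most $2mJKe^{-\Lambda}$. Suppose that none is wrong. By Lemma~\ref{lem:progress}, the last round has no alarm. In that round both signs are tested, so $|a-b|\le3\tau_d$ for all $d$ and $j$. All types in $R$ lie on levels below $J$. Summing over these levels shows that the real load $\bar x_d$ is within $3J\tau_d$ of the estimated load.

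Since $p$ clears the estimate, the hypothesis of Lemma~\ref{lem:round} holds. The total probability of failure is thus at most $(2mJK+2m)e^{-\Lambda}\le4mJKe^{-\Lambda}=\eps/4$.
\end{proof}

\subsection{Incentives}

The number of tests may far exceed the number of families, but only the alarms turn out to matter.

\begin{lemma}\label{lem:private}
At any two neighboring profiles, the distributions of $\hat p$ are within total variation distance $\eps/2$.
\end{lemma}

\begin{proof}
The \emph{transcript} of a run is its sequence of test results. It determines all weights, levels, charges and clearing vectors, without further reference to the profile. It therefore determines the distribution of $\hat p$, and it suffices to compare the distributions of transcripts.

Let $R'$ be obtained from $R$ by replacing $\theta$ with $\theta'$. Fix a partial transcript whose next test is $(d,j,\sigma)$. Put $y=x_{\theta d}(p)$ if $\theta$ is on level $j$, and $y=0$ otherwise. Define $y'$ from $\theta'$ in the same way. The alarm probabilities under $R$ and $R'$ are $\varphi(z)$ and $\varphi(z')$, where
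\[
|z-z'|=\lambda_d|y-y'|\le\tfrac1{10}.
\]

Let $\psi(z)=\ln(1+e^z)$. The relative entropy of the first Bernoulli distribution with respect to the second is $\psi(z')-\psi(z)-\psi'(z)(z'-z)$. For $r$ between $z$ and $z'$, we have $\psi''(r)\le\varphi(r)\le e^{|r-z|}\varphi(z)\le2\varphi(z)$. By Taylor's theorem and~\eqref{eq:par}, this relative entropy is at most
\[
(z-z')^2\varphi(z)\le\lambda_d^2(y+y')\varphi(z)
=\frac{16\Lambda^2}{\kappa^4}\cdot\varphi(z)\,\eta_d^2(y+y').
\]
The factor $\varphi(z)\eta_d^2(y+y')$ is the expected charge that this test adds to $\theta$ and $\theta'$ in the run on $R$. Note that $\theta'$ is charged in this run even though it was not reported.

In any run, a type receives a charge of at most $2H+1/16\le5H/2$ on each of the $J$ levels, and nothing afterwards. So $\theta$ and $\theta'$ together receive at most $5JH$. By the chain rule, the relative entropy between the two distributions of transcripts is at most
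\[
\frac{16\Lambda^2}{\kappa^4}\cdot5JH=\frac{80}{169}\,\eps^2 .
\]
Pinsker's inequality bounds their total variation distance by $\eps\sqrt{40/169}<\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:TC} is a stable mechanism by Lemma~\ref{lem:stable}. By Lemmas~\ref{lem:fallback} and~\ref{lem:private}, the distributions of $p^{\rm out}$ at neighboring profiles are within total variation distance $\eps/4+\eps/2+\eps/4=\eps$. So it is $\eps$-strategy-proof by Lemma~\ref{lem:tv}. The vector $p^{\rm out}$ is always accurate.

For (i), take $Q^*_d=Q_d$. Accuracy and~\eqref{eq:closed} give $|Y_d|\le Q_d+\Delta_d$ for every $d$. Accuracy also gives $|Y_d|\ge Q_d-\Delta_d$ whenever $p^{\rm out}_d<N_d$. Hence $|Q'_d-Q_d|\le\Delta_d$.

For (ii), take $Q^*_d=Q_d-\Delta_d$. The same reasoning gives $|Y_d|\le Q_d$ for every $d$, and $|Y_d|\ge Q_d-2\Delta_d$ whenever $p^{\rm out}_d<N_d$. Hence $Q_d-2\Delta_d\le Q'_d\le Q_d$. Fairness by replacement follows from Lemma~\ref{lem:stable}.
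\end{proof}

\begin{corollary}\label{cor:relative}
Let $0<\delta\le1$. Suppose that every capacity is at least
\[
\frac{32kJ^2\kappa^2}{\delta^2}=\widetilde O\Bigl(\frac{k^{3/2}\ell^{1/2}}{\delta^2\eps}\Bigr).
\]
Then some $\eps$-strategy-proof stable mechanism always satisfies $|Q'_d-Q_d|\le\delta Q_d$ for every $d$.
\end{corollary}

\begin{proof}
The hypothesis gives $k\kappa^2\le Q_d$, so $\Delta_d^2\le32J^2\kappa^2kQ_d\le\delta^2Q_d^2$. Apply Theorem~\ref{thm:main}(i).
\end{proof}

Fix $k\ge2$, $\ell\ge2$ and $\delta\le1/13$. By Corollary~\ref{cor:relative}, markets with smallest capacity $Q$ admit $\eps=\widetilde O(1/Q)$. In $I_s$ the smallest capacity is $Q=11s+3$, and Corollary~\ref{cor:lower}(i) forces $\eps\ge1/(2Q)$. So the optimal worst-case gain from manipulation is $1/Q$ up to polylogarithmic factors.

\section{Conclusion}

With siblings or couples, a constant number of seats per daycare is enough to restore the existence of weakly stable matchings, but not to remove the incentive to misreport. Limiting the gain to $\eps$ costs about $1/\eps$ seats per daycare on average, and this is optimal up to a logarithmic factor. Once capacities exceed $1/\eps$ by a polylogarithmic factor and families and lists are of bounded size, every daycare can be kept within a small fraction of its capacity. This holds for arbitrary priorities, joint preferences and initial enrollments.

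Three questions remain open. First, when $Q_d$ is much larger than $1/\eps$, our bounds on the additive adjustment at a single daycare, $\Omega(1/\eps)$ and $\widetilde O(\sqrt{Q_d/\eps})$, do not meet. Second, we do not know whether the dependence on the list length in Theorem~\ref{thm:main} is necessary. Third, our mechanisms are not computationally efficient and their constants are large. The TC Algorithm makes at most $K$ fixed-point computations on the estimated market, and it would be useful to learn how it performs when these are delegated to a practical solver.

\end{document}
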